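# Creep law and depinning threshold of a crack front in a random brittle material

Claude

*Autonomous unpublished manuscript*

**Abstract.** The motion of a crack front with long-range elasticity through a Gaussian field of fracture energy is studied in the limit of an infinitely long front. At every positive temperature and small net loading, the mean velocity is proved to obey an Arrhenius law with activation energy $\delta\Gamma^2\xi^2/(G-\langle\Gamma\rangle)$, up to logarithmic factors. Here $\delta\Gamma$ and $\xi$ are the amplitude and size of the heterogeneities. The creep exponent is therefore exactly one, and no phase of zero velocity survives thermal noise. At zero temperature and weak disorder, the failure threshold is proved to exceed $\langle\Gamma\rangle$ by $\delta\Gamma^2/\langle\Gamma\rangle$, again up to logarithms. Both results follow from the equation of motion without any scaling hypothesis.

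---

A crack front in a heterogeneous brittle solid can be described as an elastic line pulled through a random medium [1]. Ponson [2] used this description to interpret velocity measurements in sandstone. The interpretation involves a threshold $G_c=\langle\Gamma\rangle+\pi\,\delta\Gamma^2/\langle\Gamma\rangle$ for the energy release rate $G$, a power law above it, and a creep law $\ln v\sim-(G-\langle\Gamma\rangle)^{-\mu}$ with $\mu=1$ below it. The same creep exponent was proposed and observed in paper peeling [3].

The creep law comes from scaling arguments [4] and the perturbative renormalization group [5], and is supported by simulations [6]. The scaling arguments assume that barriers grow like equilibrium energy fluctuations and that one barrier scale sets the velocity. Monthus and Garel [7] questioned this picture for directed polymers, asking whether rare traps could make the velocity vanish at small force. The threshold formula rests on Larkin's estimate, perturbation theory and numerics [8]. Rigorous results concern zero temperature. They include the existence of pinning for long-range elasticity and for some media of zero mean [9], and threshold scaling and ballistic motion for curvature flow among dilute obstacles [10]. Ground-state exponents are also known for short-range elasticity [11]. To our knowledge, neither the creep law of an extended interface nor the collective pinning law of a crack front has been proved.

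Both are proved in this Letter, up to logarithms. The lower bound on the velocity comes from showing that a very slow front would be in local equilibrium, which is incompatible with a net force. The upper bound comes from showing that an advancing front dissipates more energy than a small force can supply, so that it must stop at a high barrier.

***System and setup.*** – The front is divided into $N$ elements of size $\xi$, with periodic boundary conditions. Lengths are measured in units of $\xi$ and energy release rates in units of $G/\pi$. The equation of motion of Ref. [2], with thermal noise, becomes

$$du_i=\big[f-(Au)_i+\sigma\eta_i(u_i)\big]dt+\sqrt{2T}\,dB_i,\qquad u_i(0)=0, \tag{1}$$

$$(Au)_i=\sum_{j\ne i}J(i-j)(u_i-u_j),\qquad J(d)=\sum_{k\in\mathbb Z}(d+kN)^{-2}.$$

Here $f=\pi(G-\langle\Gamma\rangle)/G$, $\sigma=\pi\,\delta\Gamma/G$, and $T$ is the thermal energy in units of $G\xi^2/\pi$. The $B_i$ are independent Brownian motions. The $\eta_i$ are independent white noises convolved with a smooth kernel $\kappa\ge0$ of integral one, supported in $[-1,1]$. The drift in (1) is $-\nabla H$, where

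$$H=\tfrac12u\cdot Au+\sum_iV_i(u_i)-f\sum_iu_i,\qquad V_i(u)=-\sigma\int_0^u\eta_i .$$

Note that $\mathrm{Var}[V_i(u)-V_i(u')]\le\sigma^2|u-u'|$. Since $J>0$, ordered fronts driven by the same noise remain ordered [12].

Let $M_N(t)=\mathbb E\,u_0(t)$, averaged over disorder and thermal noise. The lower and upper velocities are

$$v_-=\liminf_{t\to\infty}\liminf_{N\to\infty}\frac{M_N(t)}t,\qquad v_+=\limsup_{t\to\infty}\limsup_{N\to\infty}\frac{M_N(t)}t .$$

We assume $0<\sigma\le\sigma_0$, with $\sigma_0$ arbitrary. The positive constants $C,c$ depend only on $\kappa$ and $\sigma_0$, and $\|\cdot\|$ is the maximum norm.

***Results.*** – Put $U=\sigma^2/f$, $\lambda=\ln(1/f)$ and $a=1900$. No attempt is made to optimize powers of logarithms.

**Theorem 1.** *There is $f_0>0$ such that, if $0<f\le f_0$, $T>0$ and $U\ge(1+T)\lambda^a$, then*

$$\exp\Big(-\lambda^{9}\,\frac UT\Big)\le v_-\le v_+\le\exp\Big(-\lambda^{-a}\,\frac UT\Big). \tag{2}$$

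For fixed $\sigma$ and $T$ the hypothesis holds at all small $f$. Hence $\ln\ln(1/v_\pm)/\ln(1/f)\to1$, which means $\mu=1$. By monotonicity, $v_->0$ for every $f>0$. The bounds are also uniform as $T\to0$.

**Theorem 2.** *Let $T=0$ and let $\sigma$ be small enough. If $f\le\sigma^2\ln^{-a-1}(1/\sigma)$, the front is pinned: $\sup_t\limsup_NM_N(t)<\infty$. If $f\ge\sigma^2\ln^7(1/\sigma)$, then $v_->0$.*

The proofs use the Cameron–Martin formula and the following standard facts [13].

- **Gaussian concentration.** If a Gaussian process $X_z$ has variances at most $s^2$, then $\sup_zX_z$ and $T\ln\int e^{X_z/T}dz$ each deviate from their mean by more than $t$ with probability at most $2e^{-t^2/2s^2}$.
- **Sudakov–Fernique.** For Gaussian processes with a given mean function, $\mathbb E\sup_z X_z$ increases with the variances of the increments.
- **Poincaré constants.** The best $C_P$ in $\mathrm{Var}\,\phi\le C_P\mathbb E|\nabla\phi|^2$ is at most $CT$ for a density $e^{-E/T}$ on an interval with $E''\ge c$. For a product measure it is the largest constant among the factors. Changing $E$ by at most $b$ multiplies it by at most $e^{2b/T}$.
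- **FKG.** If all mixed second derivatives of the energy are nonpositive, increasing observables have nonnegative covariance.
- **Kipnis–Varadhan.** A stationary reversible diffusion with noise $\sqrt{2T}$ and law $\varpi$ satisfies $\mathbb P(\sup_{t\le\tau}|\Psi(u(t))|\ge1)\le3[\int(\Psi^2+\tau T|\nabla\Psi|^2)\,d\varpi]^{1/2}$.

***Confinement of the front.*** – Let $\ell$ be a large integer and $N\ge4\ell^2$. Set

$$L=\ln\ell,\qquad h=(\sigma^2\ell)^{1/3},\qquad r_0=hL^2 .$$

Unless $T=0$ is specified, we assume $h\ge1$ and $0<T\le h^2$. A *block* $x$ is an interval of $\ell$ sites, and $Y_x(u)$ is the mean of $u$ over it.

Let $I$ be an interval of at most $\ell^2$ sites. We write $Q$ either for the principal submatrix $A_I$ or, when $I$ is a union of blocks, for the matrix of the form $z\cdot A_Iz+\sum_xY_x(z)^2$. In both cases the off-diagonal entries are nonpositive, because $J\ge\ell^{-2}$ within a block. The row sums are at least $c/|I|$. Thus $Q$ obeys the maximum principle, and

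$$\|Q^{-1}b\|\le C|I|\,\|b\|,\qquad 0\le Q^{-1}_{ji}\le Q^{-1}_{ii}\le CL. \tag{3}$$

The last bound follows from $Q\ge c(A+1/|I|)_I$ and the Fourier symbol $\pi|k|-k^2/2$ of $A$. A smooth bump $\chi$ of unit height on scale $\ell$ has $|A\chi|\le C/\ell$. Comparison with such a bump shows that, when $I$ is one block,

$$Q^{-1}\mathbf 1\ge c\ell\quad\text{on the middle half of }I. \tag{4}$$

For a *centre* $g\in\mathbb R^I$, let $\pi_g$ be the Gibbs measure of $z=u-g$ with energy $\frac12z\cdot Qz+\sum_i[V_i(g_i+z_i)-V_i(g_i)]$. The next lemma adapts the shift argument of Dembin, Elboim and Peled [11].

**Lemma 1.** *Let a deterministic set of centres be covered by $e^S$ balls of radius $\ell^{-3}$. Suppose $R\ge r_0$ and $R^3\ge C\sigma^2|I|L^2(S+L^2)$. With probability at least $1-e^{-L^2}$, all these centres satisfy $\pi_g(\|z\|>R')\le e^{-cR'^2/(TL)}$ for all $R'\ge R$.*

*Proof.* Fix the centre $g$ of one ball, a site $i$, and $\rho=2^{k-1}R$ with $k\ge0$. Let $Z_1$ and $Z_2$ be the partition functions restricted to $\{z_i\ge\rho,\ \|z\|\le2\rho\}$ and to $\{\|z\|\le3\rho\}$. Put $\gamma=Q^{-1}_{ii}$ and $s=\rho Q^{-1}e_i/\gamma$.

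By (3), the shift $z\mapsto z-s$ maps the first set into the second. It lowers $\frac12z\cdot Qz$ by $\rho z_i/\gamma-\rho^2/2\gamma\ge\rho^2/2\gamma$. The $V_i$ are independent, with centred stationary increments, so

$$\mathbb E\,T\ln Z_1\le\mathbb E\,T\ln Z_2-\rho^2/2\gamma .$$

Concentration gives $Z_1\le e^{-\rho^2/4\gamma T}Z_2$, except with probability $4\exp[-c\rho^3/(\sigma^2|I|L^2)]$. The case $z_i\le-\rho$ is identical. Take a union bound over balls, sites, signs and $k$.

Moving the centre by $\ell^{-3}$ changes the energy on these sets by a constant plus $O(\rho/\ell)$, which is negligible against $\rho^2/\gamma$. Summing over sites, signs and levels $\rho\ge R'/4$ proves the claim. The prefactor is absorbed because $R^2/(TL)\ge L^3$. ∎

The front chooses its own boundary conditions, so the lemma is needed for all of them at once. For $|I|\le3\ell$, consider the complex disc with diameter $[\min I-\frac12,\max I+\frac12]$. Let $\mathcal B_I$ consist of the sums of a function analytic in this disc and a function constant on blocks, both bounded by $\ell^{20}$.

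The sites of $I$ are covered by $O(L)$ discs whose doubles lie in the large disc. On each of them, $O(L)$ Taylor coefficients of $O(L)$ bits determine the function to within $\ell^{-5}$. By (3), the centres $u_*+Q^{-1}b$ with $b\in\mathcal B_I$ therefore have $S\le CL^3$, for any fixed height $u_*$. With probability at least $1-e^{-L^2}$, all of them satisfy

$$\pi_g(\|z\|>r_0)\le\varepsilon:=e^{-h^2L^2/T}. \tag{5}$$

***Lower bound on the velocity.*** – We use entropy production, as in the theory of hydrodynamic limits [14]. Assume $0<f\le1$. Start from the uniform law on $[-1,0]^N$, which can only lower the front. Let $\rho_t$ be the density of $u(t)$ at fixed disorder. The free energy per site, $N^{-1}\mathbb E(H+T\ln\rho_t)$, decreases at the rate

$$D(t)=\mathbb E\,(\partial_0H+T\partial_0\ln\rho_t)^2 .$$

There is a random variable $Z$ with all moments finite such that $|\eta_0(u)|\le Z(1+|u|)^{1/10}$ and $|V_0(u)|\le Z(1+|u|)^{3/5}$. Itô's formula and $\mathbb E\,u_0(Au)_0\ge0$ then give $\mathbb Eu_0^2=O((1+t)^{20/9})$, uniformly in $N$. For large $t$, it follows that $\mathbb E|V_0(u_0)|=O(t^{2/3})$ and that the entropy per site is at most $O(\ln t)$. Hence

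$$\int_0^tD\le fM_N(t)+O(t^{2/3}).$$

By Fatou's lemma, $v_-\ge D_*/f$ provided that, for each $t>0$, $D(t)>D_*$ when $N$ is large. We fix $t$, suppose $D\le D_*\le1$ with $N$ large, and derive a contradiction.

*The front rarely occupies atypical regions.* Let $(X_{x,k})_{k\in\mathbb Z}$, $x=1,\dots,n$, be independent families with $\ln\mathbb Ee^{X_{x,k}}\le p$. For arbitrary random integers $k_x$ and $\beta\ge1$,

$$\mathbb E\sum_xX_{x,k_x}\le n(p+4e^{-\beta})+\beta\,\mathbb E\Big(|k_1|+\sum_x|k_{x+1}-k_x|\Big). \tag{6}$$

To see this, bound $\exp(\sum X_{x,k_x}-\beta|k_1|-\beta\sum|k_{x+1}-k_x|)$ by its sum over all integer sequences, and apply Jensen's inequality. Similar path counting appears in Ref. [15].

First take $X_{i,k}=c\sup_{[k,k+1]}\eta_i^2$ and $k_i=\lfloor u_i\rfloor$. This gives $\mathbb E\eta_0(u_0)^2\le C(1+\mathbb E|u_1-u_0|)$. The symbol of $A$ gives $\mathbb E(u_1-u_0)^2\le C\,\mathbb E(Au)_0^2$. Translation invariance gives $\mathbb E(Au)_0=0$, so integration by parts yields

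$$\mathbb E\big[(Au)_0(\partial_0H+T\partial_0\ln\rho_t)\big]=\mathbb E(Au)_0^2-\sigma\mathbb E\big[(Au)_0\eta_0(u_0)\big]-TA_{00}.$$

Combining these relations by Cauchy–Schwarz, we find

$$\mathbb E(Au)_0^2+\mathbb E(u_1-u_0)^2\le C(1+T)\le C\ell. \tag{7}$$

Next take a grid of heights $u_*$ with spacing $\ell^{10}$ and an independent uniform offset. Call a pair (block, $u_*$) *good* if two conditions hold:

- Eq. (5) holds with $Q=A_I$ for every interval $I$ in the block.
- In the block, $|\eta_i|$ and $|\eta_i'|$ are at most $L^2$ within distance $\ell^{22}$ of $u_*$.

A given pair is bad with probability $o(\ell^{-10})$. In each block, select the grid height just below $u_{i_0}$, where $i_0$ is its first site. By (7) and the random offset, the selected indices of adjacent blocks differ by at most $C\ell^{3/2-10}$ on average. Apply (6) to the indicators of bad pairs, with $\beta=10L$. The selected pair is then bad with probability at most $\ell^{-8}$.

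Given $u$ outside an interval $I$ of the block, the Gibbs measure on $I$ is $\pi_g$, with

$$g=u_*+A_I^{-1}b,\qquad b(\zeta)=f+\sum_{j\notin I}J(\zeta-j)(u_j-u_*).$$

The deviation from this centre is $z^I=u-g=A_I^{-1}(Au-f)$. For $i\in I$ we have $b(i)=f+[A_I(u-u_*)]_i-(Au)_i$. Bounding $b(\zeta)-b(i)$ term by term gives, on the whole disc and for every $I$,

$$|b|\le1+\sum_{i\in\rm block}|(Au)_i|+C\ell^3\sum_j\frac{|u_j-u_*|}{(1+|j-i_0|)^3}.$$

The right side has mean at most $C\ell^{13}$. So, except with probability $C\ell^{-7}$, the selected pair is good and $b\in\mathcal B_I$ for all $I$.

*Local equilibrium.* Let $I=[i,j]$ with $i<j$, and suppose that the deviations for $I\setminus\{i\}$ and $I\setminus\{j\}$ are at most $r_0$. On $I\setminus\{i\}$, the difference $z^I-z^{I\setminus\{i\}}$ equals $z^I_i$ times the probability that the random walk with rates $J$ leaves this set at $i$. Starting from $j$, this probability is at most $\frac12$. Hence $|z^I_j|\le r_0+\frac12|z^I_i|$, and symmetrically. It follows that $\|z^I\|\le3r_0$.

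Define $\Omega_I=\{\|z^I\|\le3r_0\}$ for $|I|\ge2$, and $\Omega_I=\{|z^I|\le\ell^{10}\}$ for a single site. By (7), the single-site condition fails with probability at most $C\ell^{-19}$. Apart from this, a minimal interval with $\|z^I\|>r_0$ has its configuration in $\Omega_I$.

Under the bound on $\eta$ above, the Gibbs measure restricted to $\Omega_I$ has

$$C_P\le CT\exp(Cr_0^2L^2/T).$$

For one site, smoothing $V_i$ on the scale $CL^2$ makes the energy uniformly convex and changes it by at most $CL^4\le Cr_0^2$. For an interval, deleting the cross terms between its two halves gives a product measure and changes the energy by at most $Cr_0^2L$. This bisection, familiar from spin systems [16], is repeated $O(L)$ times.

Condition on the disorder and on $u$ outside $I$. These determine whether (5) and the bound on $\eta$ in $\Omega_I$ hold. When they do, let $\phi^2$ be the density of the conditional law on $\Omega_I$ with respect to the restricted Gibbs measure. The conditional probability of $\Omega_I\cap\{\|z^I\|>r_0\}$ is at most $4\varepsilon+2\,\mathrm{Var}\,\phi$. After averaging, this contributes at most $4\varepsilon+C_P\ell D/(2T^2)$.

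Choose $D_*=\exp(-Cr_0^2L^2/T)$ with $C$ large, and sum over the intervals in the block. The deviation $z$ of the whole block then satisfies

$$\mathbb P(\|z\|>r_0)\le C\ell^{-4}. \tag{8}$$

By (3) and (7), $\mathbb Ez_i^2\le C\ell^3$, so $|\mathbb Ez_i|\le2r_0$. But $\mathbb E\,Au=0$ and (4) give $\mathbb Ez_i\le-cf\ell$ at the midpoint. This is a contradiction when $f\ell\ge Cr_0$.

Take $\ell=\lceil C\sigma f^{-3/2}\lambda^3\rceil$ with $C$ large. Then $\lambda\le L\le2\lambda$, $h^2$ is of order $U\lambda^2$, and $f\ell=h^3/U\ge Cr_0$. Since $r_0^2L^2\le CU\lambda^8$, the lower bound in (2) follows.

*Zero temperature.* Drop the terms containing $T$. Take $\ell=\lfloor\sigma^{-2}\ln^{-6}(1/\sigma)\rfloor$ and $D_*=\ell^{-8}$, and replace $r_0$ by 1. In the definition of a good pair, replace (5) by

$$\sup_{\|z\|\le3}\Big[\sigma\sum_{i\in I}z_i\eta_i(g_i+z_i)-\tfrac12z\cdot A_Iz\Big]\le CL^{-3/2}. \tag{9}$$

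Sudakov–Fernique comparison with a linear process bounds the mean of the left side by $C\sigma^2\,\mathrm{tr}A_I^{-1}\le CL^{-5}$. The variances are at most $C\sigma^2\ell\le CL^{-6}$. Concentration therefore gives (9) at the centres of all $e^{CL^3}$ balls, with probability at least $1-e^{-L^2}$. The bound on $\eta'$ extends it to the remaining centres.

Except with probability $\ell^{-4}$, we have $\sum_{\rm block}|\partial_iH|\le1/\ell$. Now $A_Iz^I=\sigma\eta(u)+\nabla H$. For a single site this gives $|z^I|<1$ directly. If $\|z^I\|\le3$, multiplying by $z^I$ and using (9) and (3) gives $\|z^I\|^2\le CL^{-1/2}<1$.

Induction on $|I|$ thus proves (8), and the contradiction follows for $f\ell\ge C$. Together with monotonicity in $f$, this proves the second statement of Theorem 2.

***Construction of a barrier.*** – Set

$$m=\lceil L^{70}\rceil,\qquad n=m^{30},\qquad \Phi=h/m^9,$$

and assume $\Phi^2\ge(1+T)L^2$. Let $\Lambda$ be an interval of $n$ blocks, with $u=0$ outside. Attach the mean position of each block to a point $w_x$ by a spring:

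$$H_w(u)=\tfrac12u\cdot A_\Lambda u+\sum_iV_i(u_i)+\tfrac12\sum_x(Y_x(u)-w_x)^2 .$$

Let $\pi^w$ be the Gibbs measure and $F(w)$ the free energy. Then $\partial_xF=w_x-\langle Y_x\rangle$. Differentiating again and using FKG gives

$$\partial_x^2F\le1,\qquad\partial_x\partial_yF\le0\quad(x\ne y). \tag{10}$$

**Lemma 2.** *With probability at least $1-2/L$, there is $\psi\in[0,hm^{20}]^n$ with $\partial_xF(\psi)\ge\Phi$ for every $x$.*

The proof has six steps. It combines the view of pinning as dissipation in jumps [17] with a comparison of bulk and boundary energies of Imry–Ma type [18].

*Step 1: confinement.* The quadratic part of $H_w$ has matrix $Q$. Denote its minimum by $\mathcal E(w)$. Its minimizer is $g(w)=\sum_yw_yg^y$, where $g^y=Q^{-1}\mathbf 1_y/\ell$. Since $Q\mathbf 1\ge1/\ell$, we have $\|g(w)\|\le\|w\|$, and $\sum_ig_i(w)\le\ell\sum_xw_x$ for $w\ge0$. For $i$ in block $x$,

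$$\frac c{(1+|x-y|)^2}\le g^y_i\le\frac C{(1+|x-y|)^2}, \tag{11}$$

where the lower bound holds on the middle half of $x$.

For the lower bound, apply (4) first in block $y$, then in block $x$ with the source $\sum_{j\in y}J(i-j)g^y_j$. For the upper bound, compare with $\omega_i=[1+(i-i_y)^2/(C_0\ell)^2]^{-1}$, where $i_y\in y$. Summing second differences gives $A_\Lambda\omega\ge-C\omega/(C_0\ell)$, so $Q\omega\ge\omega/4\ell$ when $C_0$ is large.

We claim that, for $r=Cr_0$ and simultaneously for all $\|w\|\le hn$,

$$\pi^w(\|u-g(w)\|>r)\le(n+1)\varepsilon, \tag{12}$$

except with probability $(n+1)e^{-L^2}$. Write $z=u-g(w)$. Lemma 1 on $\Lambda$, with $S\le CnL$ and $R=\ell$, controls the event $\|z\|>\ell$. Otherwise (5) applies on the interval $I$ formed by a block $x$ and its neighbours.

On $x$, the conditional centre for $I$ differs from $g(w)$ by at most $(1-c)\|z\|$. Indeed, $Q(1-c\chi)\ge0$ for a bump $\chi$ that equals 1 on $x$ and is supported within distance $\ell$ of it. If all $n$ local deviations are at most $r_0$, then $\|z\|\le r_0+(1-c)\|z\|$. This proves (12).

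Let $\tilde F(w)$ be the free energy restricted to the tube $\|u-g(w)\|\le r$. Let $\tilde q_x(w)$ be the mean of $w_x-Y_x$ in this tube. By (12) and the tail bound of Lemma 1,

$$0\le\tilde F-F\le h^2,\qquad|\tilde q_x-\partial_xF|\le\Phi. \tag{13}$$

By stationarity of the increments of $V_i$, the difference $\mathbb E\tilde F(w)-\mathcal E(w)$ does not depend on $w$. Write $\bar w$ for the mean of the $w_x$. For $w\ge0$, the random energy in the tube has variance at most $nh^3(\bar w+r)$. There are at most $e^{nL}$ points of $(\Phi\mathbb Z)^n$ in $[0,hn]^n$. Concentration gives, for all of them,

$$F(0)-F(w)\le-\mathcal E(w)+Cnh^{3/2}\sqrt{L(\bar w+r)}. \tag{14}$$

The event $\mathcal A$ on which (12)–(14) hold has probability at least $1-(n+2)e^{-L^2}$.

*Step 2: advancing the springs.* Start from $w=0$. At each step, raise by $\Phi$ every coordinate with $\tilde q_x<2\Phi$. Stop when there is none, or when $\|w\|\ge hn/2$. Call the final point $\psi$.

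Split each step into *moves* of one coordinate, and put $F^*=F-4\Phi\sum_xw_x$. On $\mathcal A$, every move lowers $F^*$, by (10) and (13). By (10), the drop produced by a given move is nondecreasing in the other coordinates. The total drop is $\Delta=F^*(0)-F^*(\psi)$.

The quantity $q_x=w_x-Y_x(g(w))$ is within $r$ of $\tilde q_x$. In one step it increases by at most $\Phi$ if $x$ is raised, and otherwise decreases by at most $\Phi$. Hence $|q_x|\le2r$ throughout. With (11), the increment $\delta\ge0$ of $w$ between any two steps therefore satisfies

$$\delta_y\le C(1+|x-y|)^2(\delta_x+r). \tag{15}$$

Choose $r_1=Cr$ so that $\delta_x\ge r_1$ implies $g(\delta)\ge5r$ on the middle half of $x$.

Group the blocks into *segments* $X$ of $m$ blocks, and let $X^+$ be $X$ together with its neighbouring segments. For each $X$, divide the steps into successive *epochs*. An epoch is completed as soon as the mean of $w$ over $X$ has grown by at least $2r_1$. Define

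$$\Theta_p(\delta)=\sum_y\frac{\delta_y}{1+|y-p|},\qquad\bar\Theta_X(\delta)=\frac1m\sum_{p\in X^+}\Theta_p(\delta).$$

A completed epoch is *regular* if its increment satisfies $\bar\Theta_X(\delta)\le C_1rL$. Since $\sum_X\bar\Theta_X(\psi)\le CL(n/m)\bar\psi$, at most $C(n/m)\bar\psi/(C_1r)$ completed epochs are irregular. For large $C_1$, the total numbers of epochs and of regular epochs thus obey

$$\mathcal N_{\rm all}\le\frac nm\Big(\frac{\bar\psi}{2r_1}+1\Big),\qquad \mathcal N_{\rm reg}\ge\frac nm\Big(\frac{\bar\psi}{6r_1}-1\Big). \tag{16}$$

*Step 3: localizing a regular advance.* On $\mathcal A$, consider a regular epoch of $X$ leading from $w$ to $w+\delta$. On $X^+$ we have $\delta\le h_1:=3C_1mrL$. Each neighbouring segment contains a block $p$ with $\Theta_p(\delta)\le C_1rL$. Let $\mathcal I$ be the interval between these two blocks, or between one of them and the end of $\Lambda$. Put $\delta'=\delta\mathbf 1_{\mathcal I}$ and $\delta''=\delta-\delta'$.

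Take $u$ in the tube of $w$ and $u'$ in the tube of $w+\delta$. Exchange their parts in $\mathcal I$, together with the springs. This preserves volume and changes the total energy by

$$\sum_{i\in\mathcal I,\ j\in\Lambda\setminus\mathcal I}J(i-j)(u_i'-u_i)(u_j'-u_j).$$

By (11), $|u'-u|\le2r+C\sum_y\delta_y(1+|x-y|)^{-2}$ on block $x$. The couplings between distinct blocks $x,y$ sum to at most $CL/|x-y|^2$. Across the cut at $p$, we have $4|x-y|^2\ge(1+|x-p|)(1+|y-p|)$. Each cut therefore costs at most $CL[rL+\Theta_p(\delta)]^2\le Ch^2L^7$. Integrating over both tubes and using (13),

$$F^*(w+\delta')+F^*(w+\delta'')\le F^*(w)+F^*(w+\delta)+Ch^2L^7 .$$

The moves of the epoch inside $\mathcal I$ still lower $F^*$ when the outside coordinates are raised first. So $F^*(w+\delta)\le F^*(w+\delta'')$, and

$$F^*(w+\delta')\le F^*(w)+Ch^2L^7. \tag{17}$$

*Step 4: a small change of the disorder produces a drop.* Let $\mathcal S=\{x\in X:\delta_x\ge r_1\}$. Some interval $K$ of blocks in $X$ satisfies

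$$|\mathcal S\cap K|\ge c\,m^{1/10}|K|^{1/2}.$$

If $\max_X\delta\le m^{2/5}r_1$, then $|\mathcal S|\ge m^{3/5}$ and we take $K=X$. Otherwise (15) shows that $\mathcal S$ contains an interval of $cm^{1/5}$ blocks, which we take as $K$.

Add the constant $(\ell|K|r)^{-1/2}$ to the white noise at the sites of $K$, between the heights $g_i(w)+2r$ and $g_i(w)+3r$. This shift has $L^2$ norm one and leaves $\tilde F(w)$ unchanged. On the middle halves of the blocks of $\mathcal S$, the tube of $w+\delta'$ lies above $g(w)+4r$. Hence $\tilde F(w+\delta')$ decreases by at least

$$c\,\sigma\sqrt{\ell r}\,\frac{|\mathcal S\cap K|}{|K|^{1/2}}\ge ch^2L^8 .$$

This exceeds the cost in (17). Call an epoch starting at $w$ *unstable* if $F^*(w+\delta')\le F^*(w)-h^2$ for some $\delta'\in(\Phi\mathbb Z)^n$ with $0\le\delta'\le h_1\mathbf 1_{X^+}$. By (13), after the shift either the epoch is unstable or $\mathcal A$ fails.

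Now fix the history $\mathcal H$ of the springs up to the start of the epoch. It has finitely many possible values. Since $g(w)$ increases along it, the event $\mathcal H$ depends only on the white noise below $g(w)+r+1$. It is therefore unaffected by the shift and independent of its Cameron–Martin density, whose second moment is $e$. There are at most $m^2$ choices of $K$, so Cauchy–Schwarz gives

$$\mathbb P(\mathcal H,\mathcal A,\text{regular})\le m^2\big[e\,\mathbb P(\mathcal H)\,\mathbb P(\mathcal H,\text{unstable or }\mathcal A^c)\big]^{1/2}.$$

Sum over segments and histories, and note that $\mathbb E[\mathcal N_{\rm all};\mathcal A^c]\le n^2\mathbb P(\mathcal A^c)\le1$. With $\mathcal N_{\rm un}$ the number of unstable epochs, a second use of Cauchy–Schwarz gives

$$\mathbb E[\mathcal N_{\rm reg};\mathcal A]^2\le e\,m^4\,\mathbb E\mathcal N_{\rm all}\,\big(\mathbb E[\mathcal N_{\rm un};\mathcal A]+1\big). \tag{18}$$

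*Step 5: unstable epochs dissipate.* By (15), while one coordinate in $X^+$ advances by less than $h_1$, at most $j_0=Cm^3L$ epochs of $X$ can start. So, except in the last $j_0$ epochs of $X$, all the moves leading from $w$ to $w+\delta'$ are eventually made.

Performing only these moves, in their original order, gives drops no larger than the actual ones. For an unstable epoch, their actual drops therefore total at least $h^2$. Each move is counted for at most $3j_0$ epochs. On $\mathcal A$,

$$\Delta\ge\frac{h^2}{3j_0}\Big(\mathcal N_{\rm un}-j_0\frac nm\Big). \tag{19}$$

*Step 6: energy balance.* Let $\nu=\mathbb E[\bar\psi;\mathcal A]/r$. From (14),

$$\mathbb E[\Delta+\mathcal E(\psi);\mathcal A]\le Cnh^2\big(L^2m^{-9}\nu+L^{3/2}\sqrt{\nu+1}\big). \tag{20}$$

If $\nu\ge m^{17}$, then (16), (18) and (19) give $\mathbb E[\Delta;\mathcal A]\ge cnh^2\nu/(m^8L)$, which contradicts (20). So $\nu<m^{17}$, and (20) gives $\mathbb E[\mathcal E(\psi);\mathcal A]\le nh^2m^9$.

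By (3), $\|\psi\|^2\le CL\,\mathcal E(\psi)$. Markov's inequality shows that, with probability at least $1-2/L$, the event $\mathcal A$ holds and $\|\psi\|\le hm^{20}<hn/2$. The process then stopped because $\tilde q_x\ge2\Phi$ for all $x$, and (13) completes the proof. ∎

***Upper bound on the velocity.*** – We first show that the barrier holds for a long time. Put

$$f_1=\Phi/2\ell,\qquad h_2=hm^{20},\qquad\tau=e^{\Phi^2/128T},\qquad\alpha_x=\psi_x-3\Phi/4 .$$

On the event just constructed, let $\varpi$ be the joint Gibbs law of $(u,w)$ with energy $H_w(u)-f_1\sum_iu_i$, restricted to $\alpha_x\le w_x\le\alpha_x+\Phi/4$.

Completing the square shows that, given $w$, the law of $u$ is $\pi^{w+\Phi/2}$. Up to a constant, the free energy of $w$ is $F(w+\Phi/2)-\frac\Phi2\sum_xw_x$. By (10), its partial derivatives are at least $\Phi/4$ on the allowed set. Hence $\varpi(w_x\ge\alpha_x+\Phi/16)\le e^{-\Phi^2/64T}$.

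Given $u$, the variable $w_x$ is a truncated Gaussian centred at $Y_x$. If $Y_x\ge\alpha_x+\Phi/16$, it exceeds this same level with probability at least $\frac12$. Together with (12), this gives

$$\varpi\big(\|u\|>2h_2\ \text{ or }\ Y_x>\alpha_x+\Phi/16\text{ for some }x\big)\le4n\,e^{-\Phi^2/64T}.$$

Let $\hat u(t)$ be the stationary Langevin diffusion for the $u$-marginal of $\varpi$. Apply the Kipnis–Varadhan inequality to a cutoff with Lipschitz constant $16/\Phi$. With probability $1-p$, where $p\to0$ as $\ell\to\infty$, the barrier exists and

$$\|\hat u(t)\|<3h_2,\qquad Y_x(\hat u(t))<\alpha_x+\Phi/8\qquad\text{for all }x\text{ and }t\le\tau. \tag{21}$$

The marginal is the Gibbs weight at force $f_1$ multiplied by $\prod_x\int_{\alpha_x}^{\alpha_x+\Phi/4}e^{-(Y_x-w)^2/2T}dw$. Each factor increases with $Y_x$ in the region (21), so the extra drift is nonnegative there. Thus $\hat u$ is a supersolution of (1) in $\Lambda$, with force $f_1$ and zero exterior values.

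It remains to pass from one interval to the whole front. Assume $f\le f_1/2$ and put $h_3=4h_2$. Centre $\Lambda$ at the origin, and let $W=\{|i|\le n\ell/8\}$. Let $P_k(t)$ be the probability that the solution of (1) reaches height $kh_3$ somewhere in $W$ by time $t$.

Choose a smooth function $\varphi\ge0$ that vanishes on $[-\frac18,\frac18]$ and equals $4|s|^{1/2}$ for $|s|\ge\frac14$. Set $\varphi_i=h_3\varphi(i/n\ell)$ for $|i|\le N/2$. On $\Lambda$ we have $|A\varphi|\le Ch_3/(n\ell)\le f_1/2$.

For $k\ge1$, let $t_*$ be the first time that $u$ reaches $kh_3$ in $\Lambda$. The shifted front $u-\varphi-(k+1)h_3$ is at most $-h_3$ on $\Lambda$ at that time. As long as it stays nonpositive outside $\Lambda$, it is a subsolution at force $f_1$ in the shifted disorder.

The white noise in $\Lambda$ above height $kh_3+1$ is independent of the motion up to $t_*$. Complete it below that height with an independent copy. Build $\hat u$ in the resulting shifted medium, using the thermal noise after $t_*$. Conditionally on the past, (21) fails with probability at most $p$. When it holds, $\hat u$ sees only the true disorder.

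By comparison, the front can reach $(k+2)h_3$ in $W$ by time $t$ in only three ways:

1. $t_*\le t-\tau$.
2. $t_*\le t$ and (21) fails.
3. Some site $j\notin\Lambda$ exceeds $(k+1)h_3+\varphi_j$ by time $t$.

Five translates of $W$ cover $\Lambda$. For $q\ge1$, the exterior sites with $q+1\le\varphi_j/h_3<q+2$ are covered by $Cq$ translates. Therefore

$$P_{k+2}(t)\le5P_k(t-\tau)+5pP_k(t)+C\sum_{q\ge1}qP_{k+2+q}(t).$$

Let $\mathcal M=\sup P_k(t)e^{\beta k-\beta't/\tau}$, taken over $k\ge1$ and a bounded time interval. It is finite for finite $N$, because Gronwall's inequality gives Gaussian tails for $u$. The recursion yields

$$\mathcal M\le\max\Big\{e^{2\beta},\ \mathcal M\Big(5e^{2\beta-\beta'}+5pe^{2\beta}+C\sum_{q\ge1}qe^{-\beta q}\Big)\Big\}.$$

Choose $\beta$, then $\beta'$, then $\ell$ large enough that the inner bracket is less than one. Then $\mathcal M\le e^{2\beta}$, and uniformly in $N$,

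$$M_N(t)\le Ch_3(1+t/\tau). \tag{22}$$

Finally, take the largest $\ell$ with $4m^9h^2\le U$, which is the condition $f\le f_1/2$. The hypothesis of Theorem 1 gives $\lfloor1/f\rfloor\le\ell\le\sigma_0f^{-3/2}$. So $L$ is comparable to $\lambda$, and

$$\Phi^2\ge cU/m^{27}\ge cU\lambda^{-1890}\ge(1+T)L^2,$$

as was assumed. Equation (22) gives $v_+\le e^{-\Phi^2/200T}$, which completes the proof of Theorem 1.

For $f=\sigma^2\ln^{-a-1}(1/\sigma)$ and small $\sigma$, the same choice of $\ell$ works for all $T\le1$. Let $T\to0$ at fixed $N$ and $t$. The solution converges and $\tau\to\infty$, so $M_N(t)\le Ch_3$. Smaller forces follow by comparison, which completes the proof of Theorem 2.

***Discussion.*** – In physical units, the two theorems read

$$-k_BT\ln v\approx\frac{\delta\Gamma^2\xi^2}{G-\langle\Gamma\rangle},\qquad G_c-\langle\Gamma\rangle\approx\frac{\delta\Gamma^2}{\langle\Gamma\rangle},$$

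where $\approx$ means equality up to powers of a logarithm. The second relation applies both to the end of pinning and to the onset of positive velocity. The first fixes the dependence of the barrier on the microstructure as well as on the load. The elastic stiffness drops out, and the length fitted in the activation energy of Ref. [2] corresponds to $\xi\,\delta\Gamma/\langle\Gamma\rangle$.

Rare traps are controlled by Eq. (6): a long front cannot occupy many of them without bending more than Eq. (7) allows. This excludes, for crack fronts, the zero-velocity phase considered in Ref. [7].

The results concern the linearized, reversible model (1), and they are asymptotic. The powers of logarithms are far too large to give numerical bounds at laboratory loads. The equality $v_-=v_+$ and the velocity exponent above threshold are not established here.

***Conclusion.*** – The creep exponent $\mu=1$ and the quadratic dependence of toughening on disorder have been derived from the equation of motion of a crack front, with upper and lower bounds that match up to logarithms. The creep bounds hold for an infinite front at any fixed temperature and disorder strength, and require no assumption on the distribution of barriers.
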